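\documentclass[aps,prl,onecolumn,amsmath,amssymb,10pt]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Qh}{Q_{\mathrm{h}}}
\newcommand{\Qc}{Q_{\mathrm{c}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tp}{^{\mathsf{T}}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Exchange Fluctuation Theorems for many hydrodynamically coupled particles,
and their range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study theoretically the energy exchanged by any number of Brownian particles, with
anharmonic traps and a position-dependent hydrodynamic coupling, when some coordinates are
randomly forced. We identify the temperatures and heat fluxes that the forcing creates. If it
creates a single temperature $T_1$ above the fluid temperature $T_2$, the cold heat obeys the
stationary exchange fluctuation theorem (xFT) on an interval containing the mean flux, and the
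hot heat obeys it around zero flux when $T_1<3T_2$. Both statements are optimal. For two
harmonic traps we find the exact range of validity in closed form, and show that the xFT
observed with optical tweezers fails beyond a finite flux. The transient xFT holds at all times
and for all potentials if and only if the covariance of the forcing is proportional to the
inverse of the mobility block of the forced coordinates.
\end{abstract}

\maketitle

A small system placed between two reservoirs carries heat in both directions, and the exchange
fluctuation theorem (xFT) fixes their relative weight~\cite{JW}. For the heat $Y$ passed during
a time $\tau$ from a reservoir at $T_1$ to one at $T_2<T_1$, it reads
\begin{equation}
\ln\frac{P(Y)}{P(-Y)}=\Delta\beta\,Y ,
\label{xft}
\end{equation}
where $k_{\rm B}=1$, $\beta_i=1/T_i$ and $\Delta\beta=\beta_2-\beta_1$. For conservative
couplings it has been tested in electric circuits~\cite{Cil}, and it is exact at finite $\tau$
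after a temperature quench~\cite{Quench}. B\'erut \textit{et al.}\ observed it for two trapped
beads coupled only through the fluid, one of them being heated by a random force~\cite{PRL}.
They then derived it for two harmonic traps and a constant mobility~\cite{PRE}. Their transient
relation is exact, but the stationary one is obtained by dropping boundary terms, which are
known to restrict heat fluctuation theorems in other linear systems~\cite{Boundary,JPS}. Das
\textit{et al.}\ restored the energy balance of the two-bead model, and left open how to
identify the heat flows for a general non-diagonal diffusion matrix and several
temperatures~\cite{Das}. Rigorous long-time symmetries exist for the entropy production of
nonlinear diffusions~\cite{RBT,EP}. To our knowledge they have not been turned into statements
on the heat fluxes of hydrodynamically coupled particles.

In this letter we prove stationary and transient xFTs for any number of particles, anharmonic
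potentials and a position-dependent mobility, keeping all boundary terms. We characterize the
forcings that act as a single heat bath, and we answer the question of Ref.~\cite{Das} for any
constant mobility and forcing. For the system of Ref.~\cite{PRL} we determine exactly at which
values of the flux the stationary xFT is true.

{\it Two-bead set-up}.
Our reference case is the model of Refs.~\cite{EPL,PRL,PRE}. Two beads with friction coefficient
$\gamma$ move on a line, in a fluid at temperature $T_2=T$, with potential and mobility
\begin{equation}
U=\tfrac12k_1x_1^2+\tfrac12k_2x_2^2,\qquad
\cH=\frac1\gamma\begin{pmatrix}1&\epsilon\\ \epsilon&1\end{pmatrix},\qquad 0<\epsilon<1 .
\label{two}
\end{equation}
Bead 1 feels an extra force of covariance $2\gamma\Delta T\delta(t-t')$, and $T_1=T+\Delta T$.
The effective heats of Ref.~\cite{PRL} are $Q_i=Q_{ii}+Q_{ij}$ ($j\ne i$), with
$Q_{ii}=-k_i\int x_i\circ\dd x_i$ and $Q_{ij}=-\epsilon k_j\int x_j\circ\dd x_i$. Throughout,
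$\circ$ denotes a Stratonovich integral over $[0,\tau]$, and $[f]=f(x_\tau)-f(x_0)$. By a
\emph{quench} we mean that the system starts at equilibrium at $T$ and the forcing is switched
on at $t=0$.

{\it Hydrodynamic coupling model}.
In general the coordinates $x$ of all the beads lie in a connected open set
$\Omega\subset\mathbb R^n$, and the mobility $\cH(x)$ is symmetric and positive definite. A set
$F$ of $m$ coordinates is forced. Let $E$ be the $n\times m$ matrix that embeds them in
$\mathbb R^n$, so that $\cH_{FF}=E\tp\cH E$. The external force is the Stratonovich white noise
$\sqrt2\,Eg(x)\dot W$, independent of the thermal noise, where $g$ is an invertible
$m\times m$ matrix. With $b=\cH Eg$, whose columns are $b_i$, the generator of the overdamped
motion is
\begin{equation}
L=T\,\nabla\cdot\cH\nabla-(\cH\nabla U)\cdot\nabla+\sum_{i=1}^m(b_i\cdot\nabla)^2 .
\label{gen}
\end{equation}
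We make two assumptions.
\begin{itemize}
\item[(i)] $\cH$ and $g$ are smooth. They, their inverses and their first two derivatives are
bounded.
\item[(ii)] $U\ge0$ is smooth and $e^{-rU}$ is integrable for all $r>0$. As $x$ leaves the
compact subsets of $\Omega$, both $U$ and $|\nabla U|$ tend to infinity, $|\nabla U|$ is
bounded by a power of $U$, and the Hessian of $U$ is $o(|\nabla U|^2)$.
\end{itemize}
These admit the three-dimensional Rotne--Prager tensor~\cite{RP} on non-overlapping
configurations, with a power-law repulsion that diverges at contact.

We introduce
\begin{equation}
D=T\cH+bb\tp,\qquad \Theta=g\tp\cH_{FF}\,g,\qquad \phi=b\tp\nabla U-T\,\nabla\cdot b ,
\end{equation}
where $\nabla\cdot b$ has components $\nabla\cdot b_i$. All our results rest on the identity
\begin{equation}
L=(\nabla+s)\cdot D\nabla,\qquad s=-\frac{\nabla U}{T}+\sigma,\qquad
\sigma=\frac1T\,Eg\,(T+\Theta)^{-1}\phi .
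\label{key}
\end{equation}
To check it, note that $b\tp Eg=\Theta$, so $DEg=b(T+\Theta)$ and $D\sigma=b\phi/T$. Hence
$Ds=-\cH\nabla U-b\,(\nabla\cdot b)$. This reproduces Eq.~(\ref{gen}), because
$(b_i\cdot\nabla)^2=\nabla\cdot b_ib_i\tp\nabla-(\nabla\cdot b_i)\,b_i\cdot\nabla$.

For small $r>0$, the function
$Le^{rU}=re^{rU}\{-\nabla U\cdot(\cH-rD)\nabla U+o(|\nabla U|^2)\}$ tends to $-\infty$ outside
compact sets. By the usual Lyapunov criteria~\cite{Has}, the beads never leave $\Omega$, there
is a unique stationary density $p_{\rm s}$, and $\langle e^{rU(x_t)}\rangle$ grows at most
linearly in $t$.

{\it Effective heat fluxes}.
We define the heats released to the hot and to the cold side by
\begin{equation}
\Qh=-\int w\circ\dd x,\qquad w=Eg\,\Theta^{-1}\phi,\qquad \Qc=-[U]-\Qh .
\label{heat}
\end{equation}
For constant $g$ this gives $\Qh=\int(\cH_{FF}^{-1}v_F)\circ\dd x_F$, where
$v=-\cH\nabla U+T\nabla\cdot\cH$ is the drift without forcing. If $\nabla\cdot b=0$, as for the
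Rotne--Prager tensor with constant $g$, then
\begin{equation}
\Qc=-\int\nabla U\circ\big(\dd x-\cH E\cH_{FF}^{-1}\dd x_F\big).
\end{equation}
The cold heat thus counts displacements relative to the flow dragged by the forced coordinates.
In the two-bead set-up $\Qh=Q_1$ and $\Qc=Q_{22}-Q_{12}$, which restores the first law for
$k_1\ne k_2$, as in Ref.~\cite{Das}.

Suppose that $\Theta$ is constant, with spectral decomposition
$\Theta=\sum_\alpha(T^{(\alpha)}-T)\pi_\alpha$. Then $\Qh$ is the sum of the heats
$Q^{(\alpha)}=-\int Eg\,\Theta^{-1}\pi_\alpha\phi\circ\dd x$, and Eq.~(\ref{key}) gives
\begin{equation}
\int\sigma\circ\dd x=\sum_\alpha\Big(\frac1{T^{(\alpha)}}-\frac1T\Big)Q^{(\alpha)},\qquad
\int s\circ\dd x=\frac{\Qc}{T}+\sum_\alpha\frac{Q^{(\alpha)}}{T^{(\alpha)}} .
\label{clausius}
\end{equation}
When $\cH$ and $g$ are constant, these are ordinary heats. Indeed, in the coordinates
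$y=\cH^{-1/2}x$ the mobility is the identity and the diffusion matrix is $T+\hat b\hat b\tp$,
with $\hat b=\cH^{-1/2}b$ and $\hat b\tp\hat b=\Theta$. Its eigenspaces receive independent
noises at the temperatures $T^{(\alpha)}$ and $T$, and they interact only through $U$. Moreover
$Q^{(\alpha)}=-\int\hat b\,\Theta^{-1}\pi_\alpha\hat b\tp\nabla_yU\circ\dd y$, where
$\hat b\,\Theta^{-1}\pi_\alpha\hat b\tp$ is the orthogonal projector on the eigenspace $\alpha$.
So $Q^{(\alpha)}$ is Sekimoto's heat~\cite{Sek} for that bath. This identifies the heat flows
asked for in Ref.~\cite{Das}.

We call the forcing \emph{matched} if $\Theta$ is a constant multiple $\Delta T$ of the
identity, that is, if
\begin{equation}
gg\tp=\Delta T\,\cH_{FF}^{-1}.
\label{match}
\end{equation}
We then write $T_1=T+\Delta T$ and $T_2=T$, and we have $\sigma=\Delta\beta\,w$. A noise of
fixed strength on one bead, along one axis or equally along several, is matched for the
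Rotne--Prager tensor, however many beads surround it. Equal and independent noises on the two
beads of Eq.~(\ref{two}) are not matched, since they create the two temperatures
$T+(1\pm\epsilon)\Delta T$. If the self-mobility varies, as it does near a wall, matching
requires a position-dependent amplitude.

The fluxes of interest differ by the variation of a smooth function $V$, so we treat together
\begin{equation}
Y_V=-\Qh-[V].
\end{equation}
The choice $V=0$ gives $-\Qh$, and $V=U$ gives $\Qc$. Taking for $V$ the trap energy $U_1$ of
the forced coordinates gives the exchanged heat, which is $-Q_{12}$ in the two-bead set-up.
There, $V=U_1+\epsilon k_2x_1x_2$ gives $(k_2/k_1)Q_{21}$.

{\it Fluctuation Theorems}.
We begin with long times, where $Y_V$ is of order $\tau$. Its rate function $I(q)$ is the limit
of $-\tau^{-1}\ln P(|Y_V/\tau-q|<\delta)$ as $\tau\to\infty$ and then $\delta\to0$, upper and
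lower limits in $\tau$ giving the same result. We say that \emph{the xFT holds at $q$} if
\begin{equation}
I(-q)-I(q)=\Delta\beta\,q .
\label{sxft}
\end{equation}
The theorems below are proved in the appendices.

\begin{theorem}
Let the forcing be matched. In the stationary state the limit
$\psi(\lambda)=\lim_{\tau\to\infty}\tau^{-1}\ln\langle e^{\lambda\Qc}\rangle$ exists and is
analytic for $-\beta_2<\lambda<\beta_1$, and $\psi(\lambda)=\psi(-\Delta\beta-\lambda)$. Suppose
that the mean flux $\bar q=\psi'(0)$ is not zero, and let
$q_*=\lim_{\lambda\uparrow\beta_1}\psi'(\lambda)$. Then $0<\bar q<q_*\le\infty$, and:

(a) In the stationary state, the xFT holds for $\Qc$ at all $|q|<q_*$. After a quench it holds
on the same interval for every $Y_V$ with $0\le V\le U$.

(b) If $T_1<3T_2$, then in the stationary state it holds for every $Y_V$ with $0\le V\le U$ at
all $|q|<\psi'(2\beta_1-\beta_2)$. This bound is positive, and it exceeds $\bar q$ if
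$T_1<2T_2$.
\end{theorem}

In the two-bead set-up the range can be found exactly. The stationary covariance
is~\cite{EPL,PRE}
\begin{equation}
C=\begin{pmatrix}T_1/k_1&0\\0&T_2/k_2\end{pmatrix}
+\frac{\epsilon\Delta T}{k_1+k_2}\begin{pmatrix}-\epsilon k_2/k_1&1\\1&\epsilon\end{pmatrix}.
\label{cov}
\end{equation}
With $c=\epsilon\sqrt{1-\epsilon^2}\,k_2$, the mean flux is
$\bar q=c^2\Delta T/\{\gamma(k_1+k_2)\}$. We define $\theta_0\in(0,\pi/2)$ by
\begin{equation}
\tan\theta_0=\frac{c\,\Delta T}{(k_1+k_2)\sqrt{T_1T_2}} .
\label{theta0}
\end{equation}

\begin{theorem}
Consider the two-bead set-up in its stationary state, and any quadratic form $V$. Define the
symmetric matrix $N$ by $\beta_2U-\Delta\beta V=\frac12x\cdot Nx$. Let $\varrho$ be the spectral
radius of $CN-1$, and let
\begin{equation}
\theta_c=2\arctan\Big(\frac{\tan\theta_0}{\varrho}\Big)-\theta_0 ,
\label{thetac}
\end{equation}
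with $\arctan\infty=\pi/2$. Then $I(q)$ exists for all $q$. If $\theta_c\ge\pi/2$, the xFT holds
at every $q$. If $\theta_c\le0$, it fails at every $q\ne0$. Otherwise it holds if and only if
\begin{equation}
|q|\le q_c=\bar q\,\frac{\tan\theta_c}{\tan\theta_0}.
\end{equation}
\end{theorem}

By Eq.~(\ref{thetac}), the range extends beyond $\bar q$ exactly when $\varrho<1$, and it
reduces to $q=0$ exactly when $\varrho\ge1+1/\cos\theta_0$. For $Q_{12}$, $Q_1$ and $\Qc$ the
matrix $N$ is diagonal, with entries $(\beta_1k_1,\beta_2k_2)$, $\beta_2(k_1,k_2)$ and
$\beta_1(k_1,k_2)$ respectively. With $\chi=\{1-4c^2/(k_1+k_2)^2\}^{1/2}$, Eq.~(\ref{cov}) gives
\begin{align}
\varrho(Q_{12})&=\frac{\epsilon\Delta T}{2(k_1+k_2)}\Big(\epsilon k_2\Delta\beta+
\sqrt{\epsilon^2k_2^2(\beta_1+\beta_2)^2+4k_1k_2\beta_1\beta_2}\Big),\\
\varrho(Q_1)&=\frac{\Delta T}{T_2}\,\frac{1+\chi}2,\qquad
\varrho(\Qc)=\frac{\Delta T}{T_1}\,\frac{1+\chi}2 .
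\end{align}
These formulas have three consequences.

First, if $k_1\ge k_2$, as in both stationary tests of Ref.~\cite{PRL}, then
$\varrho(Q_{12})>\tan\theta_0$ and so $\theta_c<\pi/2$. The stationary xFT for $Q_{12}$, stated
without restriction in Refs.~\cite{PRL,PRE}, therefore fails beyond a finite flux for every
$\Delta T>0$. At large enough $T_1/T_2$ it fails at all $q\ne0$, for any stiffnesses, because
$\varrho$ grows as $T_1/T_2$ and $1/\cos\theta_0$ only as its square root.

Second, as $\epsilon\to0$ we have $\theta_0\to0$ and $\varrho(Q_1)\to T_1/T_2-1$. Neither of the
ratios 3 and 2 in Theorem~1(b) can therefore be increased.

Third, the angle $\theta_*$ with $\sin\theta_*=\sin\theta_0\,(T_1+T_2)/\Delta T$ and
$\cos\theta_*=\chi\cos\theta_0$ satisfies
\[
\tan\frac{\theta_*+\theta_0}2=\frac{\sin\theta_*+\sin\theta_0}{\cos\theta_*+\cos\theta_0}
=\frac{\tan\theta_0}{\varrho(\Qc)} .
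\]
It is thus the angle $\theta_c$ of the cold heat. By Eq.~(\ref{param}) below it corresponds to
$\lambda=\beta_1$, so that $q_c=q_*=\bar q\,(T_1+T_2)/(\chi\Delta T)$. The stationary bound of
Theorem~1(a) is attained for all values of the two-bead parameters.

As an illustration, take $k_1=k_2$, $\epsilon=0.27$, $T_2=300$~K and $\Delta T=1000$~K, values
of the order of those in Ref.~\cite{PRL}. The formulas give $q_c\approx9\,\bar q$ for $Q_{12}$,
so the violation concerns very rare events and does not conflict with the measurements. They
give $q_c\approx1.7\,\bar q$ for $\Qc$. For $Q_1$ the stationary xFT fails at every $q\ne0$.

We now turn to the transient regime, where the relations are exact identities between
probability measures.

\begin{theorem}
Consider the general model (\ref{gen}).

(a) If the forcing is matched and the initial density is
$p_V\propto e^{-\beta_2U+\Delta\beta V}$, assumed normalizable, then $Y_V$ obeys
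Eq.~(\ref{xft}) for every $\tau>0$.

(b) If $\Theta$ is any constant matrix, then after a quench, for every $\tau>0$,
\begin{equation}
\ln\frac{P(\{Q^{(\alpha)}\})}{P(\{-Q^{(\alpha)}\})}
=\sum_\alpha\Big(\frac1{T^{(\alpha)}}-\frac1T\Big)Q^{(\alpha)} .
\end{equation}

(c) Conversely, fix $\cH$ and $g$. Suppose there is a constant $\kappa$ such that, after a
quench, $P(\Qh)=e^{-\kappa\Qh}P(-\Qh)$ for all $\tau>0$ and all $U$ satisfying (ii). Then the
forcing is matched and $\kappa=\Delta\beta$.
\end{theorem}

The transient xFT of Refs.~\cite{PRL,PRE} is part (a) for the two-bead set-up with $V=0$. The
asymmetry between hot and cold found there comes from the preparation. Suppose the beads first
equilibrate in the weakened potential $(T_2/T_1)U$, and $U$ is restored when the noise starts.
The initial density is then $p_U$, and the cold heat $\Qc$ obeys the xFT at all times. If only
$U_1$ is weakened in this way, the initial density is $p_{U_1}$, and the exchanged heat
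($-Q_{12}$ for two beads) obeys it at all times.

{\it Conclusion}.
Under the condition (\ref{match}), a random force on hydrodynamically coupled particles acts as
a second heat bath. The transient xFT is then exact for any number of particles, anharmonic
traps and a position-dependent mobility, and no other forcing of the form considered here has
this property for all potentials. In the stationary state the cold heat obeys the xFT beyond its
mean at any temperature ratio, whereas the hot heat can lose it entirely once $T_1>3T_2$. For
nonlinear systems we have given guaranteed ranges; the exact range has been determined for two
harmonic traps. Overdamped motion and white forcing are assumed throughout. The failure of the
stationary xFT for $Q_1$ at large $\Delta T$, and the finite-time relations obtained by
weakening the traps, could be tested with existing optical tweezers.

\medskip
{\it Appendix A: proof of Theorem 1}.
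We use a tilted generator~\cite{LS} with exponential weights in the energy, an idea applied to
oscillator chains in Ref.~\cite{RBT}; see also Ref.~\cite{EP}. Given
$\lambda\in(-\beta_2,\beta_1)$, choose $r$ such that
\begin{equation}
0<r<\beta_1,\qquad 0<r-\lambda<\beta_2 .
\label{r}
\end{equation}
Put $a=\lambda w+(r-\lambda)\nabla U$, so that $\int a\circ\dd x=\lambda\Qc+r[U]$. The
Feynman--Kac semigroup $S_\tau f(x)=\langle e^{\int a\circ\dd x}f(x_\tau)\rangle_x$ has the
differential generator $L_a=(\nabla+a+s)\cdot D(\nabla+a)$. For $f\in C_c^\infty(\Omega)$, let
\[
\mathcal E(f)=-\int\bar fL_af=\int\big(\nabla\bar f-(a+s)\bar f\big)\cdot D(\nabla f+af).
\]
An integration by parts gives
\begin{equation}
\operatorname{Re}\mathcal E(f)=\int\nabla\bar f\cdot D\nabla f+
\int\big\{\tfrac12\nabla\cdot(Ds)-a\cdot D(a+s)\big\}|f|^2 .
\label{form}
\end{equation}

\emph{Coercivity.} Let $\Pi=E\cH_{FF}^{-1}E\tp\cH$, $z_1=\Pi\nabla U$ and
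$z_2=(1-\Pi)\nabla U$. Matching gives $DE=T_1\cH E$, and $E\tp\cH(1-\Pi)=0$, so
$z_1\cdot Dz_2=0$. By (i) we have $w=z_1+O(1)$. Hence $a=rz_1+(r-\lambda)z_2+O(1)$ and
$s=-\beta_1z_1-\beta_2z_2+O(1)$, and
\[
-a\cdot D(a+s)=r(\beta_1-r)\,z_1\cdot Dz_1
+(r-\lambda)(\beta_2-r+\lambda)\,z_2\cdot Dz_2+O(1+|\nabla U|).
\]
Both coefficients are positive by Eq.~(\ref{r}), while $\nabla\cdot(Ds)=o(|\nabla U|^2)$ by (i)
and (ii). Set $\|f\|_1^2=\int\{|\nabla f|^2+(1+|\nabla U|^2)|f|^2\}$. There are then positive
constants $c_j$ such that
\[
\operatorname{Re}\mathcal E(f)\ge c_1\|f\|_1^2-c_2\|f\|_{L^2}^2,\qquad
|\mathcal E(f)|\le c_3\|f\|_1^2 .
\]

\emph{Leading eigenvalue.} It follows that $\mathcal E$ extends to a closed sectorial form on
the completion of $C_c^\infty(\Omega)$ for $\|\cdot\|_1$. This space is compactly embedded in
$L^2(\Omega)$, by Rellich's theorem and because $|\nabla U|\to\infty$. The form therefore
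generates a compact holomorphic semigroup~\cite{Kato}.

This semigroup is $S_\tau$. On smooth relatively compact subdomains with absorbing boundary,
this is the Feynman--Kac formula. As the subdomains increase to $\Omega$, the expectations
converge monotonically for $f\ge0$. The resolvents are Galerkin approximations for the form, so
they converge strongly, and so do the semigroups.

By ellipticity and connectedness, $S_\tau$ has a strictly positive kernel. By Jentzsch's
theorem~\cite{Sch}, its spectral radius $e^{\tau\psi}$ is then a simple and strictly dominant
eigenvalue, with positive left and right eigenfunctions. For nonnegative, nonzero
$f_1,f_2\in L^2$ we obtain
\begin{equation}
\lim_{\tau\to\infty}\tau^{-1}\ln\int f_1S_\tau f_2=\psi .
\label{growth}
\end{equation}
A change of $r$ conjugates $S_\tau$ by an exponential of $U$. Taking $f_1$ and $f_2$ of compact
support thus shows that $\psi$ depends only on $\lambda$. At fixed $r$ the form is polynomial in
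$\lambda$ and has a fixed domain, so the simple eigenvalue $\psi(\lambda)$ is
analytic~\cite{Kato}. The adjoint of $L_a$ is $L_{-a-s}$. Since
$s=-\beta_2\nabla U+\Delta\beta\,w$, taking the adjoint amounts to
$(\lambda,r)\to(-\Delta\beta-\lambda,\beta_1-r)$, which preserves Eq.~(\ref{r}). Hence
$\psi(\lambda)=\psi(-\Delta\beta-\lambda)$.

\emph{Boundary terms.} At $\lambda=0$, the positive function $e^{-rU}\in L^2$ is fixed by
$S_\tau$, so $\psi(0)=0$. If $l\in L^2$ is the left eigenfunction, then $le^{-rU}$ is an
integrable invariant density, hence proportional to $p_{\rm s}$. Therefore
\begin{equation}
p_{\rm s}\,e^{rU}\in L^2\qquad\text{for all }0<r<\beta_1 .
\label{tail}
\end{equation}
For an initial density $p_0$, the relation $Y_V=\Qc+[U-V]$ gives
\[
\langle e^{\lambda Y_V}\rangle=\int p_0e^{\Phi}\,S_\tau e^{-\Phi},\qquad
\Phi=rV+(r-\lambda)(U-V).
\]
If $0\le V\le U$, then $\Phi$ lies between $rU$ and $(r-\lambda)U$, so $e^{-\Phi}\in L^2$. We
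also have $p_0e^\Phi\in L^2$ in three cases:
\begin{itemize}
\item $p_0\propto e^{-\beta_2U}$, by Eq.~(\ref{r});
\item $p_0=p_{\rm s}$ and $V=U$, by Eq.~(\ref{tail});
\item $p_0=p_{\rm s}$ and $|\lambda|<\beta_1$, by Eq.~(\ref{tail}), since $r$ can then be chosen
with $r-\lambda<\beta_1$ as well.
\end{itemize}
In each case Eq.~(\ref{growth}) gives $\tau^{-1}\ln\langle e^{\lambda Y_V}\rangle\to\psi(\lambda)$.
In particular $\psi$ is convex.

\emph{Rate function.} The local G\"artner--Ellis theorem~\cite{DZ} states that such convergence,
to a differentiable limit on an open interval, implies $I(q)=\lambda q-\psi(\lambda)$ at
$q=\psi'(\lambda)$ for each $\lambda$ in the interval. If $-\Delta\beta-\lambda$ also lies in
the interval, the symmetry of $\psi$ gives Eq.~(\ref{sxft}). The interval $(-\beta_2,\beta_1)$
is symmetric about $-\Delta\beta/2$. The symmetric part of $(-\beta_1,\beta_1)$ is
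$(-\beta_1,2\beta_1-\beta_2)$, which is nonempty when $T_1<3T_2$ and contains $0$ when
$T_1<2T_2$. Finally, $\psi(0)=\psi(-\Delta\beta)$ and $\bar q\ne0$ show that $\psi$ is not
affine. Being analytic and convex, it has a strictly increasing derivative, which vanishes at
$-\Delta\beta/2$. This gives the stated inequalities. \hfill$\square$

\medskip
{\it Appendix B: proof of Theorem 2}.
Generating functions of linear diffusions are governed by a Riccati equation~\cite{JPS,Area}.
We solve it by a rotation, which also makes the boundary terms explicit. In the coordinates
$u_1=(\gamma/T_1)^{1/2}x_1$ and $u_2=\{\gamma/(T_2(1-\epsilon^2))\}^{1/2}(x_2-\epsilon x_1)$, the
motion is
\[
\dd u=-Au\,\dd t+\sqrt2\,\dd W,\qquad
A=\frac1\gamma\begin{pmatrix}k_1+\epsilon^2k_2&c\sqrt{T_2/T_1}\\
c\sqrt{T_1/T_2}&(1-\epsilon^2)k_2\end{pmatrix}.
\]
We express $C$ and $N$ in these coordinates, which leaves $\varrho$ unchanged. Now $s=-Au$, and
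Eq.~(\ref{key}) gives
\[
\Delta\beta\,Y_V=\int s\circ\dd u+[\beta_2U-\Delta\beta V]=\int(N-A)u\circ\dd u .
\]

\emph{Change of measure.} Let $R_\theta$ be the rotation by $\theta$. Since $\det A>0$, the
polar decomposition is $A=R_{\theta_0}M$ with $M$ symmetric and positive definite. With
$\mu=\tr M$ we have $\tr A=\mu\cos\theta_0$ and $A_{21}-A_{12}=\mu\sin\theta_0$, so $\theta_0$
is the angle in Eq.~(\ref{theta0}).

For $|\theta|<\pi/2$, the matrix $A_\theta=R_\theta M$ has positive trace and determinant. The
process with drift $-A_\theta u$ is thus stable. Its stationary covariance is
$C_\theta=(M\cos\theta)^{-1}$, which solves $A_\theta C_\theta+C_\theta A_\theta\tp=2$. In
particular $C=C_{\theta_0}$. Let $P_\theta$ be the law of this process started from
$p_{\rm s}$. Because $|A_\theta u|=|Au|$, Girsanov's formula reduces to
\[
\frac{\dd P_{\theta_0}}{\dd P_\theta}
=\exp\Big\{\frac12\int(A_\theta-A)u\circ\dd u+\frac\tau2\tr(A-A_\theta)\Big\}.
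\]
Set
\begin{equation}
\nu=\frac{\sin\theta}{\sin\theta_0},\qquad \lambda=\frac{\Delta\beta}2(\nu-1),\qquad
\psi(\lambda)=\frac\mu2(\cos\theta_0-\cos\theta).
\label{param}
\end{equation}
Then $\psi'(\lambda)=\mu\sin\theta_0\tan\theta/\Delta\beta=\bar q\tan\theta/\tan\theta_0$. The
matrix $A_\theta-\nu A=(\cos\theta-\nu\cos\theta_0)M=C_\theta^{-1}-\nu C^{-1}$ is symmetric, so
the stochastic integrals combine into a boundary term:
\begin{equation}
\langle e^{\lambda Y_V}\rangle=e^{\tau\psi(\lambda)}
\big\langle e^{[u\cdot Xu]/2}\big\rangle_\theta,\qquad
2X=C_\theta^{-1}-C^{-1}+(\nu-1)(N-C^{-1}).
\label{exact}
\end{equation}

\emph{Domain.} Under $P_\theta$ the pair $(u_0,u_\tau)$ of initial and final points is centered
Gaussian, and its covariance tends to $C\oplus C_\theta$. The last average in Eq.~(\ref{exact})
therefore has a finite positive limit if $C^{-1}+X$ and $C_\theta^{-1}-X$ are positive definite.
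It is infinite for all large $\tau$ if either has a negative eigenvalue. As
$C_\theta^{-1}=C^{-1}\cos\theta/\cos\theta_0$, these two matrices are positive multiples of
\[
C^{-1}\pm\zeta\,(N-C^{-1}),\qquad
\zeta=\frac{(\nu-1)\cos\theta_0}{\cos\theta+\cos\theta_0}
=\frac{\tan\{(\theta-\theta_0)/2\}}{\tan\theta_0}.
\]
The first case occurs when $|\zeta|\varrho<1$, that is, when
\begin{equation}
-\theta_c<\theta<\theta_c+2\theta_0 .
\label{dom}
\end{equation}
The second occurs when $|\zeta|\varrho>1$. Let $(\lambda_-,\lambda_+)\ni0$ be the interval that
corresponds to Eq.~(\ref{dom}) together with $|\theta|<\pi/2$. The G\"artner--Ellis theorem
gives $I(q)=\lambda q-\psi(\lambda)$ at $q=\psi'(\lambda)$ for $\lambda$ in this interval. At an
end where $\theta=\pm\pi/2$, $\psi'$ diverges and all $q$ on that side are covered.

\emph{Linear tails.} Suppose that $\lambda_+$ corresponds to an angle below $\pi/2$, and let
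$q\ge\psi'(\lambda_+)$. Chebyshev's inequality bounds the decay rate from below by
$\lambda_+q-\psi(\lambda_+)$. For the opposite bound we isolate the largest eigenvalue, as is
customary for Gaussian quadratic forms~\cite{BD}.

Being a quadratic functional of a centered Gaussian process, $Y_V$ has a representation
$\langle Y_V\rangle+\frac12\sum_j\eta_j(Z_j^2-1)$, with independent standard normal $Z_j$ and
$\sum_j\eta_j^2<\infty$~\cite{Jan}. Its generating function is finite exactly when
$\lambda\eta_j<1$ for all $j$. By the previous step, the largest coefficient $\eta_1$ therefore
tends to $1/\lambda_+$ as $\tau\to\infty$.

The variable $Y'=Y_V-\eta_1Z_1^2/2$ is independent of $Z_1$. Its generating function differs
from that of $Y_V$ by the factor $(1-\lambda\eta_1)^{1/2}$, so it has the same limit $\psi$ on
$(\lambda_-,\lambda_+)$. For $\lambda$ in this interval and $q'=\psi'(\lambda)$, the joint event
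$Y'/\tau\simeq q'$, $\eta_1Z_1^2/(2\tau)\simeq q-q'$ thus has the decay rate
$\lambda q'-\psi(\lambda)+\lambda_+(q-q')$. Letting $\lambda\uparrow\lambda_+$ gives
$I(q)=\lambda_+q-\psi(\lambda_+)$. The same argument applies at $\lambda_-$, with the most
negative coefficient.

\emph{Symmetry.} For $q>0$, define $\theta\in(0,\pi/2)$ by $q=\bar q\tan\theta/\tan\theta_0$.
Let $\theta^\pm$ be the points of $[-\theta_c,\theta_c+2\theta_0]$ closest to $\pm\theta$. We
have shown that $I'(\pm q)$ is the value of $\lambda$ at $\theta^\pm$, so
\[
\frac{\dd}{\dd q}\{I(-q)-I(q)-\Delta\beta\,q\}
=-\frac{\Delta\beta}{2\sin\theta_0}\,(\sin\theta^++\sin\theta^-).
\]
If $\theta\le\theta_c$, then $\theta^\pm=\pm\theta$ and the right-hand side vanishes. If
$\theta>\theta_c$, then $\theta^-=-\theta_c$ and $\theta^+>\theta_c$, so it is strictly
negative. Integrating from $q=0$ proves the three cases. \hfill$\square$

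\medskip
{\it Appendix C: proof of Theorem 3}.
For (a) and (b) we combine Eq.~(\ref{key}) with the standard time-reversal argument~\cite{LS}.
Let $p$ be a smooth positive initial density, and put $\sigma_p=s-\nabla\ln p$. Then
$L=L_p+(D\sigma_p)\cdot\nabla$, where $L_p=p^{-1}\nabla\cdot pD\nabla$ is reversible with
respect to $p$.

Consider the paths that stay in a smooth relatively compact subdomain up to time $\tau$. This set
is invariant under time reversal. On it, Girsanov's formula gives the density of the path law $P$
with respect to that of $L_p$, also started from $p$, as
\[
\exp\Big\{\frac12\int\sigma_p\circ\dd x-\int_0^\tau\Big(\frac{\nabla\cdot(pD\sigma_p)}{2p}
+\frac{\sigma_p\cdot D\sigma_p}4\Big)\dd t\Big\}.
\]
Time reversal preserves the reference law and the time integral, and it changes the sign of the
Stratonovich integral. Let $P^{\rm R}$ be the reversed law. Letting the subdomain increase to
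$\Omega$, we obtain $\dd P/\dd P^{\rm R}=\exp\int\sigma_p\circ\dd x$.

For matched forcing and $p=p_V$, we have $\sigma_p=\Delta\beta(w-\nabla V)$, so the exponent is
$\Delta\beta\,Y_V$. For $p\propto e^{-U/T}$, we have $\sigma_p=\sigma$, and for constant
$\Theta$ the exponent is given by Eq.~(\ref{clausius}). Since $Y_V$ and all the $Q^{(\alpha)}$
are odd under time reversal, (a) and (b) follow.

For (c), let $J=-\Qh$. The hypothesis implies
$\langle J\rangle=\langle J\tanh(\kappa J/2)\rangle$, and therefore
\begin{equation}
\big|\langle J\rangle-\tfrac\kappa2\langle J^2\rangle\big|\le\tfrac1{24}|\kappa|^3\langle J^4\rangle .
\label{mom}
\end{equation}
In It\^o form, $J$ has drift $(\nabla+s)\cdot Dw$ and quadratic variation rate $2w\cdot Dw$.
Both are bounded by a power of $1+U$, and all moments of $U(x_t)$ are bounded for $t\le1$. As
$\tau\to0$ we thus have $\langle J^4\rangle=O(\tau^2)$ and
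\[
\frac{\langle J\rangle}\tau\to\langle\sigma\cdot Dw\rangle_{\rm eq}
=\frac{\langle|\phi|^2\rangle_{\rm eq}}T,\qquad
\frac{\langle J^2\rangle}{2\tau}\to\langle w\cdot Dw\rangle_{\rm eq}
=\langle\phi\cdot(1+T\Theta^{-1})\phi\rangle_{\rm eq}.
\]
Here the averages are taken with the weight $e^{-U/T}$, and the first limit uses an integration
by parts. Equation~(\ref{mom}) now gives
\[
\langle\phi\cdot\Xi\phi\rangle_{\rm eq}=0,\qquad \Xi(x)=\frac1T-\kappa-\kappa T\,\Theta(x)^{-1}.
\]

Fix $x_*\in\Omega$ and a positive definite matrix $K$. Take a smooth $h\ge0$ that equals 1
outside a compact set, vanishes only at $x_*$, and has Hessian $K$ there. The potential
$U+\ell h$ satisfies (ii) for every $\ell>0$. As $\ell\to\infty$, Laplace's method gives
\[
\ell^{-1}\langle\phi\cdot\Xi\phi\rangle_{\rm eq}\to T\tr\big(K\,b\,\Xi\,b\tp\big)(x_*).
\]
This vanishes for every $K$, and $b$ has rank $m$, so $\Xi(x_*)=0$. Since $x_*$ is arbitrary,
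$\kappa\ne0$ and $\Theta$ is a constant multiple $\Delta T$ of the identity. Finally, $\Xi=0$
gives $\kappa=\Delta T/\{T(T+\Delta T)\}=\Delta\beta$. \hfill$\square$

\end{document}
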